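\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}

\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\err}{err}

\title{Block Designs with Optimal Transversal--Block Intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Random sampling shows that a pairwise balanced block design with $n$ points and blocks of size at least $k$ has a transversal with $O(n\log n/k^2)$ points in each block. Answering a question of Erd\H{o}s, Nie proved that for $k=0.6\sqrt n$ this is tight up to a factor of $\log\log n$. We remove this factor when the blocks are slightly smaller. The sampling bound has the correct order for all $300\log n\le k\le n^{1/2-\delta}$ and, for infinitely many values of $n/k$, all the way up to $k=\sqrt{n/\log n}$. We also force an intersection of size $\Omega(\log n)$ with blocks of size at least $\sqrt{n/\log\log n}$. Nie's conjecture that this can be done with blocks of size $\Omega(\sqrt n)$ remains open. The designs that attain the sampling bound are obtained from Kerdock sets by many independent random switchings.
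\end{abstract}

\section{Introduction}
A \emph{block design} consists of a finite set of points and a family of subsets, called blocks, such that any two points lie together in exactly one block. A set of points is a \emph{transversal} if it meets all the blocks. Let $f(n,k)$ be the least integer such that every block design with at most $n$ points, all of whose blocks have size at least $k$, has a transversal with at most $f(n,k)$ points in each block. In this notation, a question of Erd\H{o}s~\cite{Erdos} reads as follows.

\begin{prob}\label{prob}
Is $f(n,c_1\sqrt n)$ bounded for every fixed $c_1>0$?
\end{prob}

For $2\le k\le\sqrt n$, a random set of points gives
\begin{equation}\label{eq:upper}
f(n,k)=O\left(\frac{n\log n}{k^2}\right);
\end{equation}
see Lemma~\ref{lem:upper}. Alon~\cite{Alon} showed that an intersection of size $\Omega(\log n)$ can be forced in \emph{partial} designs with blocks of size $\Omega(\sqrt n)$, where some pairs may be left uncovered. Nie~\cite{Nie} answered Problem~\ref{prob} in the negative, proving that $f(n,0.6\sqrt n)\ge \log n/(100\log\log n)$ for infinitely many $n$. He conjectured that \eqref{eq:upper} is tight for $k=c\sqrt n$, for some $c>0$ and infinitely many $n$.

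We prove that \eqref{eq:upper} is tight for block sizes as large as $\sqrt{n/\log n}$.

\begin{thm}\label{thm:main}
There are a constant $c>0$, an infinite set $\cW$ of integers, and for each $\delta>0$ a constant $c_\delta>0$, such that the following hold for all sufficiently large $n$ and all integers $k\ge 300\log n$.
\begin{itemize}
\item[(a)] If $k\le\sqrt{n/\log n}$ and $\lfloor n/k\rfloor\in\cW$, then $f(n,k)\ge c\,n\log n/k^2$.
\item[(b)] If $\delta$ is fixed and $k\le n^{1/2-\delta}$, then $f(n,k)\ge c_\delta\, n\log n/k^2$.
\item[(c)] If $k\le \sqrt n/3$, then $f(n,k)\ge c\,n\log n/(k^2\log\log n)$.
\end{itemize}
\end{thm}

For example, (a) gives $f(n,\lfloor\sqrt{n/\log n}\rfloor)=\Theta(\log^2 n)$ for infinitely many $n$. In the designs used for (a) and (b), every transversal also meets \emph{almost every} block in $\Omega(\log n)$ points. Part (c) gains a factor of order $c_1^{-2}$ over Nie's bound in Problem~\ref{prob}, and it gives $f(n,\sqrt{n/\log\log n})=\Omega(\log n)$. We do not settle Nie's conjecture itself, in which $k/\sqrt n$ is bounded below.

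Every block design with $n$ points and blocks of size at least $k$ has a transversal of size at most $\frac nk(\log\frac nk+2)$. For slightly smaller blocks than in (a), we match this bound including its leading constant.

\begin{thm}\label{thm:sharp}
For every $\delta>0$ there are arbitrarily large $n$, an integer $k\ge\sqrt n/\log^3n$, and a block design with $n$ points and blocks of size at least $k$, in which every transversal $Q$ satisfies
$$
|Q|\ge(1-\delta)\frac nk\log\frac nk
$$
and meets all but a $\delta$-fraction of the blocks in at least $(\frac12-\delta)\log n$ points.
\end{thm}

These designs have a few blocks that are much longer than the rest. Alon~\cite[Conjecture 4.7]{Alon} suggested that a set of points which lies in a random half of a projective plane of order $q$ and meets every line must have size $\Omega(q\log q)$. Our method proves this for sparser random sets, and so gives designs with nearly equal blocks.

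\begin{thm}\label{thm:sparse}
Fix $0<\alpha<1$. Let $R$ contain each point of a projective plane of order $q$ independently with probability $q^{-\alpha}$. With high probability, every subset of $R$ meeting all lines has size at least
$$
\frac{q\log q}{10^4\log(200/\alpha)}.
$$
Consequently, for every $0<\beta<1/2$ there are block designs with $n\to\infty$ points and all blocks of size $(1+o(1))n^\beta$ in which every transversal meets some block in $\Omega_\beta(\log n)$ points.
\end{thm}

\section{Preliminary}
All logarithms are natural unless a base is shown. We begin with the standard upper bounds.

\begin{lem}\label{lem:upper}
Let $2\le k\le\sqrt n$. Then \eqref{eq:upper} holds, and every block design with at most $n$ points and blocks of size at least $k$ has a transversal of size at most $\frac nk(\log\frac nk+2)$.
\end{lem}
\begin{proof}
We may assume that there is more than one block. There are at most $n^2/(k(k-1))$ blocks. A point outside a block $A$ lies in at least $|A|$ blocks, so $|A|\le n/(k-1)\le 2n/k$. Keep each point independently with probability $\min\{1,3\log n/k\}$. A given block is missed with probability at most $n^{-3}$. By the Chernoff bound, it receives more than $36n\log n/k^2$ points with probability at most $n^{-3}$. A union bound gives \eqref{eq:upper}.

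For the second claim, keep each point with probability $\min\{1,\log(n/k)/k\}$ and then add a point from each missed block. The expected size is at most $\frac nk\log\frac nk+\frac{n}{k-1}$.
\end{proof}

We write $H$ for entropy and $I$ for mutual information. Besides the chain rule, subadditivity and the data processing inequality, we use two standard facts; see~\cite{CT}. Pinsker's inequality gives
\begin{equation}\label{eq:pinsker}
\sum_{y,z}\bigl|\Pr[Y=y,Z=z]-\Pr[Y=y]\Pr[Z=z]\bigr|\le\sqrt{2I(Y;Z)}.
\end{equation}
If $Z_1,\dots,Z_t$ are independent, then for every $W$,
\begin{equation}\label{eq:share}
\sum_{a=1}^t I(W;Z_a)\le I(W;Z_1,\dots,Z_t)\le H(W).
\end{equation}

For Theorem~\ref{thm:sharp} we need Janson's version of Suen's inequality.

\begin{thm}[Theorem 3 in~\cite{Janson}]\label{thm:suen}
Let $(B_i)$ be events indexed by the vertices of a finite graph, with adjacency denoted by $\sim$. Suppose that any two disjoint vertex sets with no edge between them index independent families of events. Put
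$$
\mu=\sum_i\Pr[B_i],\qquad \Delta=\sum_{\{i,j\}:\,i\sim j}\Pr[B_i\cap B_j],\qquad \theta=\max_i\sum_{j\sim i}\Pr[B_j].
$$
Then the probability that no $B_i$ occurs is at most $\exp\bigl(-\min\{\frac{\mu^2}{8\Delta},\frac{\mu}{6\theta},\frac\mu2\}\bigr)$.
\end{thm}

\section{Proof of the main results}
A set family is \emph{linear} if any two elements lie together in at most one member. A \emph{transversal} of a family is a set meeting all its members.

Here is the plan. Nie's design is a random half of a projective plane, so it carries one random bit per point, whereas naming a point takes about $\log n$ bits. In Section~\ref{sec:design} we construct designs with $t$ independent random bits per point. Their blocks, apart from a few long ones, fall into $t$ layers, and each bit affects only one layer. The price is a factor of about $\sqrt t$ in the block size.

In Sections~\ref{sec:pin} and~\ref{sec:expose} we show that a transversal which is too small is predictable: a random sample of its elements gives away many further elements. In our design, the sample then carries much information about the bits of \emph{every} layer. By \eqref{eq:share}, this is impossible once $t$ has order $\log n$.

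\subsection{Designs with many independent layers}\label{sec:design}
Call a pair $(t,w)$ of powers of two \emph{admissible} if $w\ge2$ and either $t=1$ or $w=t^{2j}$ for some integer $j\ge1$. The formula in the next proof is the classical one for Kerdock sets and orthogonal spreads~\cite{Kerdock,Kantor}. What matters for us is property (c).

\begin{lem}\label{lem:kerdock}
Let $(t,w)$ be admissible and $2\le g\le w/t$. There is a set $\Omega$, partitioned into $g$ \emph{groups} of size $w$, with each group partitioned into \emph{fibres} of size $\max\{t,2\}$, and there is a family of $w^2$ \emph{lines} $L\subseteq\Omega$, partitioned into $t$ \emph{layers} $\cL_a$, such that
\begin{itemize}
\item[(a)] every line has exactly one element in each group, and two elements of different groups lie on exactly one line;
\item[(b)] every element lies on exactly $w/t$ lines of each layer;
\item[(c)] for any two fibres in different groups, all the lines meeting both belong to the same layer.
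\end{itemize}
\end{lem}
\begin{proof}
It suffices to treat $g=w/t$, since groups can be discarded. If $t=1$, take $\Omega=\F_w^2$, with the vertical lines as groups and the other affine lines as lines, and split each group into pairs.

Otherwise let $F=\F_t$ and $E=\F_{t^{2j-1}}$, so that $|E|=w/t$, and let $\Tr:E\to F$ be the trace. The characteristic is two and the degree is odd, so $\Tr(x^2)=\Tr(x)^2$ and $\Tr$ is the identity on $F$. Let $\Omega=E\times E\times F$, with groups $\{s\}\times E\times F$ and fibres $\{s\}\times\{u\}\times F$. Put $M_s(x)=s^2x+s\Tr(sx)$. For $x,y\in E$ and $a,z\in F$, place the line
$$
\bigl\{\bigl(s,\ y+M_s(x)+as,\ z+\Tr(sx)\bigr): s\in E\bigr\}
$$
in the layer $\cL_a$. Given an element of $\Omega$ and a value of $a$, each $x$ determines unique $y$ and $z$ for which the line contains that element. This gives (b).

Fix $(s,u,v)$ and $(s',u',v')$ with $s\ne s'$, and put $M=M_s+M_{s'}$. The lines through both elements correspond to the solutions of $\varphi(x,a)=(u+u',v+v')$, where $\varphi$ is the $F$-linear map of $E\times F$ given by
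$$
\varphi(x,a)=\bigl(M(x)+a(s+s'),\ \Tr((s+s')x)\bigr).
$$
Suppose $\varphi(x,a)=0$. Then $\Tr(sx)$ and $\Tr(s'x)$ have a common value $\tau$, and the first coordinate gives $(s+s')x=\tau+a$. This element lies in $F$ and has trace zero, so it is zero. Hence $x=0$, $\tau=0$ and $a=0$. Thus $\varphi$ is a bijection, which gives (a).

Finally, $\Tr(xM_s(x))=\Tr(s^2x^2)+\Tr(sx)^2=0$. So the $F$-bilinear form $\Tr(x'M(x))$ on $E$ is alternating. As $E$ has odd dimension, the form is degenerate, and therefore $M(x_0)=0$ for some $x_0\ne0$. Then $\varphi(x_0,0)=(0,\kappa)$, where $\kappa\ne0$ by injectivity. Changing $v$ and $v'$ therefore changes the solution $(x,a)$ by an $F$-multiple of $(x_0,0)$, which leaves $a$ unchanged. This gives (c).
\end{proof}

Let $r$ divide the fibre size, and split each fibre into \emph{cells} of size $r$. For each layer $\cL_a$ and each cell $P$, choose a \emph{representative} $\rho_a(P)\in P$. We define a set system $D_\rho$ whose points are the $gw/r$ cells. Each group gives a \emph{long block}, consisting of its $w/r$ cells. Each line $L\in\cL_a$ gives a \emph{short block}
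$$
A_L=\{P:\rho_a(P)\in L\}.
$$

\begin{lem}\label{lem:design}
For every choice of representatives, $D_\rho$ is a block design. If $Q$ is a transversal of $D_\rho$, then
\begin{itemize}
\item[(a)] $\rho_a(Q)$ is a transversal of $\cL_a$ for every $a$;
\item[(b)] some long block contains at least $|Q|/g$ points of $Q$;
\item[(c)] for every $\eta>0$, the fraction of short blocks with fewer than $(1-\eta)|Q|/w$ points of $Q$ is at most $w/(\eta^2|Q|)$.
\end{itemize}
\end{lem}
\begin{proof}
Two cells in the same group lie in one long block and in no short block. Let $P,P'$ be cells in different groups. By Lemma~\ref{lem:kerdock}(c), all lines meeting both are in one layer $\cL_a$. So $A_L$ contains $P$ and $P'$ if and only if $L$ is the line through $\rho_a(P)$ and $\rho_a(P')$. Thus $D_\rho$ is a block design.

Parts (a) and (b) are immediate. For (c), let $Z=|Q\cap A_L|$ for a uniformly random line $L$. Each cell lies in $w$ of the $w^2$ short blocks, so $\E Z=|Q|/w$. Counting pairs gives $\E[Z(Z-1)]\le|Q|^2/w^2$. Hence the variance of $Z$ is at most $\E Z$, and Chebyshev's inequality applies.
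\end{proof}

We will choose the representatives uniformly and independently. Each short block then has size distributed as $\mathrm{Bin}(g,1/r)$.

\subsection{Sampling makes most lines nearly independent}\label{sec:pin}
The next lemma builds on the pinning lemma of Montanari~\cite{Montanari} and Raghavendra and Tan~\cite{RT}, which says that conditioning on a random sample makes most pairs nearly independent. Kozma and Samotij~\cite{KS} used related conditioning arguments for hypergraphs. We use linearity to pass from pairs to whole lines.

Let $\cL$ be a linear family on a finite set $\Omega$. For $(x,i)\in\Omega\times\{0,1,2\}$, call $x$ its \emph{site} and $i$ its \emph{mark}. For a set $A$ of such pairs, let $A_x$ consist of those with site $x$. For $L\in\cL$ put $L^*=L\times\{1,2\}$.

Let $\Xi$ be a random $b$-element subset of $\Omega\times\{0,1,2\}$ whose elements have distinct sites. Write $\Pr_U$ for probability conditioned on $U\subseteq\Xi$, and define
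$$
\err_U(L)=\max_{A\subseteq L^*}\Bigl|{\Pr}_U[\Xi\cap A=\emptyset]-\prod_{x\in L}{\Pr}_U[\Xi\cap A_x=\emptyset]\Bigr|.
$$
Let $U_\ell$ be a uniformly random $\ell$-element subset of $\Xi$. Since $|\Xi|$ is fixed, the law of $\Xi$ given $U_\ell=U$ is $\Pr_U$.

\begin{lem}\label{lem:pin}
Let $s,M$ be positive integers with $2s+4M\le b$. There is an integer $\ell\in[s,2s)$ such that
$$
\E\sum_{L\in\cL:\ L^*\cap U_\ell=\emptyset}\err_{U_\ell}(L)\le 4e^{-M}|\cL|+e^M\left(\frac bs\right)^{4M}b^2\sqrt{\frac{\log(3|\Omega|)}{s}}.
$$
\end{lem}
\begin{proof}
Write $\Cov_U(\xi,\eta)$ for the covariance under $\Pr_U$ of the indicators of $\xi\in\Xi$ and $\eta\in\Xi$. Terms carrying a factor of probability zero are omitted throughout.

\medskip\noindent\textbf{Step 1: pairs.}
Let $C_\ell=\E\sum_{\{\xi,\eta\}}|\Cov_{U_\ell}(\xi,\eta)|$, where the sum is over unordered pairs of distinct elements. List $\Xi$ in uniformly random order as $\xi_1,\dots,\xi_b$, and take $U_\ell=\{\xi_1,\dots,\xi_\ell\}$. By exchangeability,
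$$
I_\ell:=I(\xi_{\ell+1};\xi_{\ell+2}\mid\xi_1,\dots,\xi_\ell)=H(\xi_{\ell+1}\mid\xi_1,\dots,\xi_\ell)-H(\xi_{\ell+2}\mid\xi_1,\dots,\xi_{\ell+1}).
$$
Hence $\sum_{\ell=0}^{b-2} I_\ell\le\log(3|\Omega|)$.

Condition on $\xi_1,\dots,\xi_\ell$. Let $p(\cdot,\cdot)$ be the law of $(\xi_{\ell+1},\xi_{\ell+2})$, let $p(\cdot)$ be its marginal, and put $d=b-\ell$. Covariances involving an element of $U_\ell$ vanish. For distinct $\xi,\eta\notin U_\ell$,
$$
\Cov_{U_\ell}(\xi,\eta)=d(d-1)p(\xi,\eta)-d^2p(\xi)p(\eta).
$$
So \eqref{eq:pinsker} and Jensen's inequality give $C_\ell\le\frac12(b^2\sqrt{2I_\ell}+b)$. By the Cauchy--Schwarz inequality, for $0\le j\le4M-2$,
\begin{equation}\label{eq:pairs}
\frac1s\sum_{\ell=s}^{2s-1}C_{\ell+j}\le2b^2\sqrt{\frac{\log(3|\Omega|)}s}.
\end{equation}

\medskip\noindent\textbf{Step 2: one line.}
Fix $U$ and $L$ with $L^*\cap U=\emptyset$. Let $C_W(L)$ be the sum of $|\Cov_W(\xi,\eta)|$ over unordered pairs in $L^*$ with distinct sites, and put
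$$
\delta_U(L)=e^M\sum_{S\subseteq L^*,\ |S|\le4M-2}{\Pr}_U[S\subseteq\Xi]\,C_{U\cup S}(L).
$$
We claim that
\begin{equation}\label{eq:line}
\err_U(L)\le4e^{-M}+\delta_U(L).
\end{equation}

Put $v(\eta)=\Pr_U[\eta\in\Xi]$, extend $v$ additively to sets, and let $\pi(A)=\prod_{x\in L}(1-v(A_x))$. This is the product in the definition of $\err_U(L)$. First consider $A\subseteq L^*$ with $v(A)\le M$.

Order the sites of $L$. A \emph{chain} $\sigma$ is a sequence of elements of $A$ with strictly decreasing sites. Let $A^\sigma$ consist of the elements of $A$ whose sites precede all sites of $\sigma$, so that $A^\emptyset=A$. Define
$$
v_\sigma(\eta)={\Pr}_{U\cup\sigma}[\eta\in\Xi],\qquad V_\sigma={\Pr}_{U\cup\sigma}[\Xi\cap A^\sigma=\emptyset],\qquad\Delta_\sigma=|V_\sigma-\pi(A^\sigma)|.
$$
Splitting according to the first occupied site gives
$$
V_\sigma=1-\sum_{\eta\in A^\sigma}v_\sigma(\eta)V_{\sigma\eta},\qquad \pi(A^\sigma)=1-\sum_{\eta\in A^\sigma}v(\eta)\pi(A^{\sigma\eta}).
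$$
All the values of $V$ and $\pi$ lie in $[0,1]$, so
$$
\Delta_\sigma\le\sum_{\eta\in A^\sigma}|v_\sigma(\eta)-v(\eta)|+\sum_{\eta\in A^\sigma}\min\{v_\sigma(\eta),v(\eta)\}\,\Delta_{\sigma\eta}.
$$
Set $\lambda(\emptyset)=1$ and $\lambda(\sigma\eta)=\lambda(\sigma)\min\{v_\sigma(\eta),v(\eta)\}$. Iterating $4M$ times and using $\Delta_\sigma\le1$, we obtain
\begin{equation}\label{eq:iterate}
\Delta_\emptyset\le\sum_{|\sigma|=4M}\lambda(\sigma)+\sum_{|\sigma|<4M}\lambda(\sigma)\sum_{\eta\in A^\sigma}|v_\sigma(\eta)-v(\eta)|.
\end{equation}
Since $\lambda(\sigma)\le\prod_{\zeta\in\sigma}v(\zeta)$, the first sum is at most $M^{4M}/(4M)!\le(e/4)^{4M}\le e^{-M}$.

For the second sum, telescope $v_\sigma(\eta)-v(\eta)$ along $\sigma$. Each way of writing $\sigma=\tau\xi\tau'$, with $\xi$ a single element, contributes
$$
v_{\tau\xi}(\eta)-v_\tau(\eta)=\frac{\Cov_{U\cup\tau}(\xi,\eta)}{v_\tau(\xi)},
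\qquad\text{and}\qquad
\lambda(\sigma)\le{\Pr}_U[\tau\subseteq\Xi]\;v_\tau(\xi)\prod_{\zeta\in\tau'}v(\zeta).
$$
For fixed $\tau,\xi,\eta$, the last product sums over $\tau'$ to at most $e^{v(A)}\le e^M$. So the second sum in \eqref{eq:iterate} is at most $\delta_U(L)$, and $\Delta_\emptyset\le e^{-M}+\delta_U(L)$.

If instead $v(A)>M$, choose $A'\subseteq A$ with $M-1<v(A')\le M$. Then $\pi(A)\le\pi(A')\le e^{1-M}$, and by the case just treated,
$$
{\Pr}_U[\Xi\cap A=\emptyset]\le{\Pr}_U[\Xi\cap A'=\emptyset]\le e^{1-M}+e^{-M}+\delta_U(L).
$$
This proves \eqref{eq:line}.

\medskip\noindent\textbf{Step 3: all lines.}
If $|U|=\ell\ge s$ and $S$ is a $j$-element set disjoint from $U$, then
$$
\Pr[U_\ell=U]\,{\Pr}_U[S\subseteq\Xi]=\frac{\binom b{\ell+j}}{\binom b\ell}\Pr[U_{\ell+j}=U\cup S]\le\left(\frac bs\right)^j\Pr[U_{\ell+j}=U\cup S].
$$
For fixed $L$, a pair $(U,S)$ with $U\cap L^*=\emptyset$ and $S\subseteq L^*$ is determined by $U\cup S$. Also, two distinct sites lie together in at most one $L$. Therefore
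$$
\E\sum_{L:\ L^*\cap U_\ell=\emptyset}\delta_{U_\ell}(L)\le e^M\sum_{j=0}^{4M-2}\left(\frac bs\right)^jC_{\ell+j}.
$$
Average over $\ell\in[s,2s)$ and apply \eqref{eq:pairs}. Since $b/s\ge2$, we have $2\sum_{j\le 4M-2}(b/s)^j\le(b/s)^{4M}$. The lemma now follows from \eqref{eq:line}.
\end{proof}

\subsection{Small transversals are predictable}\label{sec:expose}
Let $X$ be a random $b$-element subset of $\Omega$. A \emph{marked $\ell$-sample} $U$ of $X$ is a uniformly random $\ell$-element subset of $X$ together with a mark in $\{0,1,2\}$ on each of its elements. The marks may depend arbitrarily on $X$ and on auxiliary randomness. We say that $x\in\Omega$ is \emph{exposed} by $U$ if $\Pr[x\in X\mid U]>3/4$, and we write $N(U)$ for the number of exposed elements. Every sampled element is exposed.

The idea of comparing what a sample predicts with the information it carries goes back to Katz and Trevisan~\cite{KT}.

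\begin{lem}\label{lem:expose}
Let $w$ be sufficiently large. Let $\cL$ be a linear family on $\Omega$ such that $|\Omega|\le w^3$, $|\cL|\ge w^{1.9}$, and every element lies in at most $|\cL|/w$ members. Suppose that
$$
\frac1{\log^2w}\le\varepsilon\le\frac14\qquad\text{and}\qquad w\le b\le\frac{w\log w}{10^4\log(1/\varepsilon)}.
$$
Put $J=\lceil\log_2(32b/w)\rceil$. Let $X$ be a random $b$-element subset of $\Omega$ which is a transversal of $\cL$ with probability at least $1-1/w$. Then for $0\le i<J$ there are marked $\ell_i$-samples $U^{(i)}$ of $X$, with $1\le\ell_i\le4^{1-i}\varepsilon b$, such that
$$
\sum_{i<J}2^i\,\E N(U^{(i)})>b.
$$
\end{lem}
\begin{proof}
We thin out $X$ in $J$ rounds. Each round roughly halves the unexposed part of $X$, while the proportion of missed lines grows at most to about its square root.

Put $K=b/w$, $M_i=2^{J-i+2}$ and $s_i=\lceil4^{-i}\varepsilon b\rceil$. Then $32K\le2^J\le64K$ and $M_i\le256K2^{-i}\le\log w$. For $i<J$ we have $4^{-i}\varepsilon b\ge w^{1-o(1)}$ and $2s_i+4M_i\le b$. Moreover,
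$$
\frac{b^2}{|\cL|}\sqrt{\frac{\log(3|\Omega|)}{s_i}}\le w^{-1/3}
$$
and
$$
\log\bigl(e^{2M_i}(b/s_i)^{4M_i}\bigr)\le256K2^{-i}\bigl(2+6i+4\log(1/\varepsilon)\bigr)\le2048K\log(1/\varepsilon)\le\tfrac13\log w.
$$
So with parameters $s_i$ and $M_i$, the bound in Lemma~\ref{lem:pin} is at most $5e^{-M_i}|\cL|$.

For $d\in\{0,1,2,\dots,\infty\}$ put $\gamma_d=4/(3+2^d)$, so that $\gamma_0=1$ and $\gamma_\infty=0$. These numbers satisfy
\begin{equation}\label{eq:gamma}
(1-\omega\gamma_{d+1})^2\le1-\omega\gamma_d\qquad\text{for }0\le\omega\le3/4.
\end{equation}
Indeed, for finite $d$ and $z=2^d$,
$$
2\gamma_{d+1}-\tfrac34\gamma_{d+1}^2=\frac{4(3+4z)}{(3+2z)^2}\ge\frac4{3+z}=\gamma_d.
$$

\medskip\noindent\textbf{The rounds.}
We define random \emph{levels} $d_i(x)$ for $x\in X$, starting from $d_0(x)=0$. Given $X$ and $d_i$, mark the elements of $X$ independently. An element of level $d$ gets mark $2$ with probability $\gamma_{d+1}$, mark $1$ with probability $\gamma_d-\gamma_{d+1}$, and mark $0$ otherwise. Let $\Xi$ be the resulting subset of $\Omega\times\{0,1,2\}$.

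Apply Lemma~\ref{lem:pin} to the unconditional law of $\Xi$, with parameters $s_i$ and $M_i$. It gives an integer $\ell_i<2s_i\le4^{1-i}\varepsilon b$. Using fresh randomness, let $U=U^{(i)}$ be a uniformly random $\ell_i$-element subset of $\Xi$. For $x\in X$ put
$$
d_{i+1}(x)=\begin{cases}
d_i(x)+1&\text{if $x$ is not exposed by $U$},\\
\infty&\text{if }(x,0)\in U,\\
0&\text{otherwise}.
\end{cases}
$$
Exposure here refers to conditioning on $U^{(i)}$ alone, not on the earlier samples. We track the quantities
$$
\Phi_i=\frac1{|\cL|}\sum_{L\in\cL}\E\prod_{x\in X\cap L}(1-\gamma_{d_i(x)})\qquad\text{and}\qquad\Psi_i=\E\sum_{x\in X}2^{-d_i(x)}.
$$

\medskip\noindent\textbf{An upper bound on $\Phi_J$.}
Consider round $i$. For $L\in\cL$ let
$$
L'=(L\times\{2\})\cup\{(x,1):x\in L\text{ is exposed by }U\}\subseteq L^*.
$$
The average of $\Pr[\Xi\cap L^*=\emptyset]$ over $L\in\cL$ equals $\Phi_i$. Given $X$, $d_i$ and $U$, the marks of the unsampled elements remain independent and keep their original laws. Comparing factors site by site gives
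$$
\Pr[\Xi\cap L'=\emptyset\mid X,d_i,U]\ge\prod_{x\in X\cap L}(1-\gamma_{d_{i+1}(x)}).
$$
So the average of $\Pr[\Xi\cap L'=\emptyset]$ is at least $\Phi_{i+1}$.

For $x\in L$, let $p_x=\Pr[\Xi\cap L^*_x=\emptyset\mid U]$ and $p'_x=\Pr[\Xi\cap L'_x=\emptyset\mid U]$. We claim that $(p'_x)^2\le p_x$. If $x$ is exposed, then $p'_x=p_x$. Otherwise $x$ is not sampled and $\omega=\Pr[x\in X\mid U]\le3/4$. We may assume $\omega>0$. By Jensen's inequality and \eqref{eq:gamma},
$$
(p'_x)^2=\E\bigl[1-\omega\gamma_{d_i(x)+1}\bigm| U,\ x\in X\bigr]^2\le\E\bigl[1-\omega\gamma_{d_i(x)}\bigm| U,\ x\in X\bigr]=p_x.
$$

If $L^*\cap U=\emptyset$, then the probabilities, given $U$, that $\Xi$ misses $L^*$ and $L'$ differ from $\prod_{x\in L} p_x$ and $\prod_{x\in L} p'_x$, respectively, by at most $\err_U(L)$. If $L^*\cap U\ne\emptyset$, then also $L'\cap U\ne\emptyset$, and all four quantities are zero. Averaging over $L$ and $U$, and using the concavity of the square root, we get
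$$
\Phi_{i+1}\le\sqrt{\Phi_i+5e^{-M_i}}+5e^{-M_i}.
$$
By hypothesis $\Phi_0\le1/w\le e^{-M_0}$. Since $M_{i+1}=M_i/2$ and $\sqrt{15}+5<10$, induction gives $\Phi_i\le10e^{-M_i}$. In particular, $\Phi_J\le10e^{-4}<1/2$.

\medskip\noindent\textbf{A lower bound on $\Phi_J$.}
We have $\Psi_0=b$ and $\Psi_{i+1}\le\Psi_i/2+\E N(U^{(i)})$. If the conclusion of the lemma failed, this would give $\Psi_J\le3b/2^J\le3w/32$. Since $\gamma_d\le4\cdot2^{-d}$ and each element lies in at most $|\cL|/w$ members of $\cL$, we would have
$$
\Phi_J\ge1-4\Psi_J/w\ge5/8,
$$
a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
All three parts follow from one estimate.

\begin{thm}\label{thm:general}
Let $(t,w)$ be admissible with $w$ sufficiently large, let $800\log w\le g\le w/t$, and let $r=2$. There is a choice of representatives such that every short block of $D_\rho$ has size at least $0.45g$ and every transversal $Q$ of $D_\rho$ satisfies
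$$
|Q|\ge\frac{10^{-6}\,w\log w}{\log\bigl(2+\frac{\log w}t\bigr)}.
$$
\end{thm}
\begin{proof}
Let $t'$ be the smaller of $t$ and the power of two in $[\log w,2\log w)$. Merge the layers into $t'$ classes of equal size. Properties (a)--(c) of Lemma~\ref{lem:kerdock} persist with $t'$ in place of $t$, and from now on $\cL_1,\dots,\cL_{t'}$ denote the merged layers. Choose their representatives uniformly and independently. The design has $n=gw/2\le w^2$ points. By the Chernoff bound, the probability that some short block has size less than $0.45g$ is at most $w^2e^{-g/200}\le w^{-2}$.

Put
$$
\varepsilon=\frac1{128\bigl(1+\frac{\log w}{t'}\bigr)}\qquad\text{and}\qquad b=\left\lfloor\frac{w\log w}{10^4\log(1/\varepsilon)}\right\rfloor.
$$
Then $w\le b\le n$, and $\log(1/\varepsilon)\le8\log(2+\frac{\log w}{t'})\le16\log(2+\frac{\log w}t)$. If the theorem fails, then with probability at least $1-w^{-2}$ the design has a transversal of size at most $b$, and hence one of size exactly $b$. Let $Q=Q(\rho)$ be such a transversal when one exists, and an arbitrary set of $b$ cells otherwise. Let $W_i$ be a uniformly random subset of $Q$ of size $k_i=\lfloor4^{1-i}\varepsilon b\rfloor$.

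Fix a layer $\cL_a$. It is linear, it has $w^2/t'\ge w^{1.9}$ lines, and every element lies on $|\cL_a|/w$ of them. By Lemma~\ref{lem:design}(a), we may apply Lemma~\ref{lem:expose} to $X=\rho_a(Q)$. Let $U=U^{(i)}$ be one of the resulting samples.

If $x\in P$ is exposed by $U$, then $\Pr[\rho_a(P)=x\mid U]>3/4$. So each cell contains at most one exposed element. For a value of $U$ at which $P$ does contain one, the conditional entropy of $\rho_a(P)$ is at most $\frac34\log\frac43+\frac14\log4<\log2-\frac18$. By subadditivity,
$$
I(U;\rho_a)=n\log2-H(\rho_a\mid U)\ge\tfrac18\E N(U).
$$

On the other hand, the cells of the sampled elements form a uniformly random $\ell_i$-element subset $W$ of $Q$. Since $\ell_i\le k_i$, such a subset can be generated from $W_i$, and so $I(W;\rho_a)\le I(W_i;\rho_a)$. Given $W$, there are at most $6^{\ell_i}$ possibilities for $U$. Hence $I(U;\rho_a)\le I(W_i;\rho_a)+2k_i$. Lemma~\ref{lem:expose} now gives
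$$
b<8\sum_{i<J}2^i\bigl(I(W_i;\rho_a)+2k_i\bigr)\qquad\text{for every }a.
$$

The variables $W_i$ do not depend on the choice of $a$, and $\rho_1,\dots,\rho_{t'}$ are independent. By \eqref{eq:share},
$$
\sum_aI(W_i;\rho_a)\le H(W_i)\le2k_i\log w.
$$
Averaging over $a$ and using $\sum_i2^ik_i\le8\varepsilon b$, we obtain
$$
b<16\Bigl(1+\frac{\log w}{t'}\Bigr)\sum_{i<J}2^ik_i\le128\Bigl(1+\frac{\log w}{t'}\Bigr)\varepsilon b=b,
$$
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $g=3k$. In each case we choose an admissible pair $(t,w)$ with $3kt\le w\le 2n/(3k)$ and $w=\Omega(n/k)$. Then $g\ge800\log w$ and $\log w=\Theta(\log n)$. The design of Theorem~\ref{thm:general} has $3kw/2\le n$ points, and all its blocks have size at least $k$. By Lemma~\ref{lem:design}(b),
$$
f(n,k)\ge\frac{10^{-6}\,w\log w}{3k\log\bigl(2+\frac{\log w}t\bigr)}.
$$

For (a), given a large power of two $t$, let $w$ be the least power of $t^2$ with $\log w\ge10t$. Then $\log w\le11t$. Let $\cW$ be the set of the resulting numbers $2w$. Suppose $\lfloor n/k\rfloor=2w$ and $k\le\sqrt{n/\log n}$. Then $k\le(n/k)/\log n\le3w/(10t)$, so $3kt\le w$, as required.

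For (b), put $j=\lceil1/\delta\rceil$. Let $w$ be the largest power of $4^j$ not exceeding $2n/(3k)$, and let $t=w^{1/(2j)}$. Then $w=\Omega_\delta(n/k)$ and $n/k\ge n^{1/2+\delta}$. For large $n$ we have $\log w\le t\le n^{\delta/2}$, and hence $3kt\le w$.

For (c), take $t=1$ and let $w$ be the largest power of two not exceeding $2n/(3k)$. Then $w>n/(3k)\ge3k$.
\end{proof}

In cases (a) and (b), Lemma~\ref{lem:design}(c) shows that every transversal meets all but an $O(1/\log n)$ fraction of the blocks in $\Omega(\log n)$ points, as stated in the introduction.

\subsection{Proof of Theorem~\ref{thm:sharp}}
With more layers a direct union bound suffices.

\begin{proof}
We may assume $\delta<1/2$. Put $\eta=\delta/2$, and fix a power of two $r$ so large that $(1-1/r)^{r(1-\eta/2)}\ge e^{-(1-\eta/3)}$. Let $t$ be a large power of two, and let $w$ be the largest power of $t^2$ with $\log^4w\le t$. Then $t\le2\log^4w$. Take $g=w/t$ and choose the representatives uniformly and independently.

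The design has $n=w^2/(tr)$ points. With high probability its smallest block has size $k=(1+o(1))w/(tr)$, in which case $k\ge\sqrt n/\log^3n$ and $n/k=(1+o(1))w$. Also $\log w\ge\frac12\log n$, and the long blocks form a vanishing fraction of all blocks. By Lemma~\ref{lem:design}(c), it is therefore enough to show that with high probability there is no transversal of size $b=\lfloor(1-\eta)w\log w\rfloor$.

Fix a set $Q$ of $b$ cells and a layer $\cL_a$. For $L\in\cL_a$, let $d(L)$ be the number of cells of $Q$ that $L$ meets. The average of $d(L)$ is $rb/w$. By Markov's inequality, the number $m$ of lines in $\cL_a$ with $d(L)\le r(1-\eta/2)\log w$ is at least $\eta w^2/(2t)$. We consider only these lines.

Each of them misses $\rho_a(Q)$ with probability $(1-1/r)^{d(L)}\ge p:=w^{-1+\eta/3}$. Let $B_L$ be the event that $L$ misses $\rho_a(Q)$ and an additional independent coin shows heads, with the bias chosen so that $\Pr[B_L]=p$. Join two lines if they meet a common cell of $Q$. This graph satisfies the hypothesis of Theorem~\ref{thm:suen}, and its maximum degree is at most $D=r^2(w/t)\log w$.

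Two lines share at most one element. A cell which they meet in different elements contributes a factor $1-2/r\le(1-1/r)^2$ to the probability that both are missed. Hence $\Pr[B_L\cap B_{L'}]\le p^2/(1-1/r)\le2p^2$. Thus $\mu=mp$, $\Delta\le mDp^2$ and $\theta\le Dp$, and Theorem~\ref{thm:suen} gives
$$
\Pr[\rho_a(Q)\text{ is a transversal of }\cL_a]\le\exp\left(-\min\left\{\frac{\eta w}{16r^2\log w},\ \frac{\eta w^{1+\eta/3}}{4t}\right\}\right).
$$
The $t\ge\log^4w$ layers are independent, so $Q$ is a transversal of $D_\rho$ with probability $\exp(-\Omega_\delta(w\log^3w))$. There are at most $n^b\le\exp(2w\log^2w)$ choices of $Q$, and the union bound completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sparse}}
\begin{proof}
Put $\varepsilon=\alpha/200$ and let $q$ be large. Suppose that the first assertion fails with probability at least $1/q$. A set meeting all lines has more than $q$ points. So there is an integer $b$ with $q<b\le q\log q/(10^4\log(1/\varepsilon))$ for which the event $\mathcal E$, that $R$ contains a $b$-element set meeting all lines, has probability at least $q^{-3}$.

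Condition on $\mathcal E$ and let $X=X(R)$ be such a set. Apply Lemma~\ref{lem:expose} to the lines of the plane, with $w=q$. Let $U=U^{(i)}$ be one of the resulting samples, and fix a value $u$ of $U$.

Given $\mathcal E$ and $U=u$, each of the $N(u)$ exposed points lies in $R$ with probability greater than $3/4$. By Markov's inequality, at least half of them lie in $R$ with conditional probability at least $1/2$. Without any conditioning, the probability that at least half of this fixed set lies in $R$ is at most $2^{N(u)}q^{-\alpha N(u)/2}\le q^{-\alpha N(u)/3}$. Therefore
$$
\tfrac12q^{-3}\Pr[U=u\mid\mathcal E]\le q^{-\alpha N(u)/3}.
$$
Take logarithms and average over $u$ in the conditioned space. This gives
$$
\tfrac\alpha3\log q\cdot\E N(U)\le H(U)+4\log q\le7\ell_i\log q.
$$
Hence
$$
\sum_{i<J}2^i\,\E N(U^{(i)})\le\frac{21}\alpha\sum_{i<J}2^i\ell_i\le\frac{168\varepsilon b}\alpha<b,
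$$
contradicting Lemma~\ref{lem:expose}.

For the second assertion take $\alpha=(1-2\beta)/(1-\beta)$. The traces of the lines on $R$ form a block design. With high probability it has $n=(1+o(1))q^{2-\alpha}$ points, and all its blocks have size $(1+o(1))q^{1-\alpha}=(1+o(1))n^\beta$. The average intersection of a transversal $Q$ with a block is at least $|Q|/(q+1)=\Omega_\beta(\log n)$.
\end{proof}

\section{Concluding Remarks}
With $g=w/t$, the design of Theorem~\ref{thm:general} has blocks of size $\Omega(\sqrt{n/t})$ and attains \eqref{eq:upper} up to a factor of $O(\log(2+\frac{\log n}t))$. For $t=1$ its blocks have size greater than $0.6\sqrt n$, and we recover Nie's theorem apart from the value of the constant. The loss decreases as $t$ grows, and it is bounded once $t=\Omega(\log n)$.

Nie's conjecture would follow if one could have $\Omega(\log w)$ layers together with $\Omega(w)$ groups, but Lemma~\ref{lem:kerdock} is essentially optimal. To see this, let $x\ne x'$ lie in one fibre, and let $L\in\cL_a$ contain $x$. The other $g-1$ elements of $L$ are joined to $x'$ by distinct lines, all in $\cL_a$, so $g\le w/t+1$. Closing the remaining gap therefore needs more than a better layered structure of this kind.

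In the other direction, Theorem~\ref{thm:sparse} gives nearly equal blocks only up to size $n^{1/2-\delta}$. We do not know whether the long blocks in Theorem~\ref{thm:main}(a) can be avoided.

\begin{prob}
Are there block designs with arbitrarily many points $n$, all of whose blocks have the same size $k\ge\sqrt n/(\log n)^{O(1)}$, in which every transversal meets some block in $\Omega(\log n)$ points?
\end{prob}

\end{document}
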